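\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Orth}{\operatorname{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Embedding an orbit space with nearly optimal distortion\\ in nearly optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be any group of isometries of $\RR^d$ with closed orbits.
We prove that the least distortion of an embedding of $\RR^d/\Gamma$ into Hilbert space is achieved, up to a factor $1+\eps$, by a map with $O(\eps^{-4}d\log(d/\eps))$ coordinates.
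Up to the same factor, this distortion is witnessed by a subset whose size depends only on $d$ and $\eps$.
We also show that exact optimality can require $\binom{d+1}{2}$ coordinates.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper proves a dimension reduction theorem for quotients of Euclidean space.
Whatever distortion such a quotient admits in an infinite-dimensional Hilbert space, it admits almost the same distortion in a dimension that is nearly linear in its own.
We explain the problem in Section~\ref{sec.motivation}, discuss earlier work in Section~\ref{sec.related}, and state the results in Section~\ref{sec.results}.

\subsection{Motivation}\label{sec.motivation}

Data such as point clouds and unlabeled graphs are vectors only up to a group of symmetries.
To model this, let $V=\RR^d$, let $\Gamma\leq\E(V)$ be a group of isometries with closed orbits, and give the orbit space $X:=V/\Gamma$ the metric
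\[
\rho(x,y):=\inf_{\gamma\in\Gamma}|x-\gamma y|.
\]
We identify maps on $X$ with invariant maps on $V$.
The Hausdorff dimension of $X$ is an integer $n\leq d$, and we assume $n\geq1$.

\begin{definition}
The \textbf{distortion} $\kappa(f)$ of a map $f$ between metric spaces is the ratio of its optimal upper and lower Lipschitz bounds.
The \textbf{Euclidean distortion} $c_2(Y)$ is the infimum of $\kappa(f)$ over maps $f$ from $Y$ into a Hilbert space.
The \textbf{aspect ratio} of a finite metric space is its diameter divided by its smallest nonzero distance.
We write $c_2(Y;\Lambda)$ for the supremum of $c_2(F)$ over finite $F\subseteq Y$ of aspect ratio at most $\Lambda$.
\end{definition}

Bilipschitz invariant theory uses $c_2(X)$ as the benchmark for invariant feature maps.
This benchmark has two potential defects.
It allows infinitely many features, whereas an application can store only a few.
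It also involves all scales at once, so it is not clear that any finite computation can bound it accurately from above.

Blum-Smith, Derksen, Mixon, Qaddura and Vose~\cite[Section~4.2]{BDMQV} ask how many dimensions are needed to reach $c_2(X)$, and they conjecture that finitely many always suffice.
We prove their conjecture up to an arbitrarily small loss in distortion, for every group, with a dimension bound that is optimal up to a logarithmic factor when the loss is fixed.
The same argument removes the second defect.

\subsection{Related work}\label{sec.related}

\subsubsection{Embeddings of orbit spaces}

Every $X$ embeds bilipschitzly in some finite dimension, by work of Eriksson-Bique~\cite{EB} and Zolotov~\cite{Zol}.
Their bounds, like those for max filter banks~\cite{MQ}, do not compare the distortion of the embedding with $c_2(X)$; see Table~\ref{table}.
Such comparisons are known in special cases.
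Optimal finite-dimensional maps for several families appear in~\cite{CIM,BDMQV}, and every flat torus has one~\cite{HLVZ}.
Cahill, Iverson, Mixon and Willey~\cite{CIMW} study the approximation of optimal embeddings by linear images of max filter banks.
We know of no earlier result showing that finite-dimensional maps approach $c_2(X)$ for an arbitrary finite group.

\begin{table}[t]
\centering
\begin{tabular}{|llll|}
\hline
$\Gamma$ & target dimension & distortion & reference\\
\hline\hline
lattice & finite & $c_2(X)$ & \cite{HLVZ}\\
lattice & infinite & $O(\sqrt{d\log d})$ & \cite{ART}\\
finite & finite & $|\Gamma|^{5/2+o(1)}$ & \cite{MQ}\\
discrete & function of $d$ & $e^{O(d^4\log d)}$ & \cite{EB}\\
arbitrary & function of $n$ & function of $n$ & \cite{Zol}\\
\hline
arbitrary & $O(\eps^{-4}n\log(d/\eps))$ & $(1+\eps)\,c_2(X)$ & Theorem~\ref{thm.main}\\
\hline
\end{tabular}
\caption{Guarantees for embeddings of $X=\RR^d/\Gamma$.\label{table}}
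\end{table}

\subsubsection{Dimension reduction}

The Johnson--Lindenstrauss lemma~\cite{JL} reduces the dimension of a finite subset of Hilbert space to the logarithm of its cardinality.
Lang and Plaut~\cite{LP} asked for an analogue in which the doubling constant replaces the cardinality.
Such analogues hold on a bounded range of scales and for snowflaked metrics~\cite{BRS,GK}, but a recent preprint~\cite{OpenAI} answers the question itself in the negative.
Passing from a bounded range of scales to all scales also fails for general doubling spaces: Laakso's example (see~\cite{LP}) has $c_2(Y;\Lambda)<\infty$ for every $\Lambda$, yet $c_2(Y)=\infty$.
Our result must therefore use the geometry of orbit spaces.

\subsubsection{Sources of the method}

Adding fine-scale corrections nearly normal to the current map goes back to Nash~\cite{Nash}, and Tao~\cite{Tao} used it to control the dimension of snowflake embeddings.
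We take slowly varying metrics from H\"ormander~\cite[Section~1.4]{Hor}, and the use of the Lov\'asz local lemma in embeddings from~\cite{ABN,NN}.
Truncating with a Gaussian kernel is a device from~\cite{BRS,GK}.
The closest antecedent of our key step, Lemma~\ref{lem.chart}, is the linear ``compressed projection'' of flat tori due to Agarwal, Regev and Tang~\cite{ART}.

\subsection{Summary of results}\label{sec.results}

Throughout, $C$, $c$ and the constants in $O(\cdot)$ are absolute.

\subsubsection{The general result}

\begin{theorem}\label{thm.main}
For every $\Gamma\leq\E(\RR^d)$ with closed orbits and every $\eps\in(0,\frac12]$, the orbit space $X=\RR^d/\Gamma$ admits a map $f\colon X\to\RR^M$ with
\[
M\leq C\eps^{-4}\,n\log(d/\eps)
\qquad\text{and}\qquad
\kappa(f)\leq(1+\eps)\,c_2\big(X;(d/\eps)^{C/\eps}\big).
\]
In particular, $\kappa(f)\leq(1+\eps)\,c_2(X)$.
\end{theorem}

Every bilipschitz embedding has $M\geq n$.
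The bound does not involve the size of the group, and it applies whether or not $c_2(X)$ is known.
For example, weighted graphs on $k$ vertices modulo relabeling have an invariant with $O(k^2\log k)$ coordinates whose distortion is within one percent of the best possible.

Section~\ref{sec.tools} develops the tools.
We build $f$ one band of scales at a time.
After some bands have been treated, the unspent part of the Lipschitz constant is a Riemannian metric on $V$, which may be extremely anisotropic.
The main observation is that the quotient of this metric is locally almost isometric to a subset of $X$ itself.
The next band can therefore be treated with optimal embeddings of finite subsets of $X$.
Every error is paid for out of the unspent metric, so errors do not accumulate over the infinitely many bands.

\subsubsection{Applications}

We prove Theorem~\ref{thm.main} in Section~\ref{sec.main}.
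In Section~\ref{sec.estimate}, we deduce that subsets with at most $(d/\eps)^{Cn/\eps}$ points determine $c_2(X)$ up to a factor $1+\eps$, and that $c_2(X)$ is computable for compact groups given by equations.
We also obtain distortion $O(\sqrt{d\log 2d})$ in dimension $O(n\log 2d)$ for every group.

In Section~\ref{sec.exact}, we answer the question in~\cite[Section~4.2]{BDMQV} on the dimension of optimal embeddings of $\RR^{r\times k}/\Orth(r)$: the minimum is exactly $\binom{k+1}{2}$.
Thus a nearly linear dimension bound is impossible at $\eps=0$.
We do not settle whether some finite dimension always suffices at $\eps=0$.

\section{Tools for treating one band of scales}\label{sec.tools}

The standard results that we use are stated in Appendix~\ref{app}.

\subsection{The residual metric of an invariant map}

Let $g\colon V\to\RR^N$ be an invariant $C^2$ map whose derivative $A_x$ has operator norm less than $1$ at every $x$.
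Put
\[
H_x:=I-A_x^TA_x,\qquad K_x:=I-A_xA_x^T,
\]
and for $v\in V$ and $\xi\in\RR^N$, define
\[
|v|_x:=|H_x^{1/2}v|,\qquad
\|\xi\|_x:=|K_x^{-1/2}\xi|,\qquad
\tau_x(\xi):=\max_{|v|_x=1}\langle A_xv,\xi\rangle.
\]
So $|v|_x^2=|v|^2-|A_xv|^2$ is what $g$ leaves unspent in the direction $v$, and $\tau_x(\xi)$ measures how far $\xi$ is from being normal to $g$.
The singular value decomposition gives $A_x\varphi(H_x)=\varphi(K_x)A_x$ for every function $\varphi$, as well as $K_x^{-1}=I+A_xH_x^{-1}A_x^T$.
Hence
\begin{equation}\label{eq.norms}
\|\xi\|_x^2=|\xi|^2+\tau_x(\xi)^2.
\end{equation}

If $\gamma\in\Gamma$ has linear part $U$, then $A_{\gamma x}=A_xU^T$.
Thus $K_x$ is invariant, and $\Gamma$ preserves the Riemannian metric $|\cdot|_x$.
Let $\ell$ be the length metric of the latter, and define the \textbf{residual metric} by
\[
\sigma(x,y):=\inf_{\gamma\in\Gamma}\ell(x,\gamma y).
\]
Since $\ell$ induces the usual topology and orbits are closed, $\sigma$ is a metric on the set $X$.
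Also, $\sigma\leq\rho$.
We write $E_x(r)$ for the ellipsoid $\{y:|y-x|_x\leq r\}$.

\begin{definition}
A map $g$ as above is \textbf{$R$-regular} if
\[
\|(\partial_uA_x)v\|_x\leq\frac{|u|_x|v|_x}{R}\qquad\forall\, x,u,v\in V.
\]
\end{definition}

\begin{lemma}[slow variation]\label{lem.slow}
Suppose $g$ is $R$-regular, $\theta\leq c$, and $y,z\in E_x(\theta R)$.
\begin{enumerate}[label=(\alph*)]
\item We have $|v|_y=(1+O(\theta))|v|_x$, $\|\xi\|_y=(1+O(\theta))\|\xi\|_x$, and $\|(A_y-A_x)v\|_x=O(\theta)|v|_x$.
\item We have $\ell(y,z)=(1+O(\theta))|y-z|_x$. The $\ell$-ball of radius $\theta R$ about $x$ lies in $E_x(2\theta R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regularity says that $K^{-1/2}(\partial_uA)H^{-1/2}$ has operator norm at most $|u|_x/R$ at $x$.
By the product rule and the identity $AH^{-1/2}=K^{-1/2}A$,
\begin{equation}\label{eq.logder}
\|H^{-1/2}(\partial_uH)H^{-1/2}\|_{\rm op}\leq\frac{2|u|_x}{R},\qquad
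\|K^{-1/2}(\partial_uK)K^{-1/2}\|_{\rm op}\leq\frac{2|u|_x}{R}.
\end{equation}
Take $u=y-x$.
Then $\lambda(t):=|u|_{x+tu}$ satisfies $|\lambda'|\leq\lambda^2/R$, so $\lambda\leq2\theta R$ on $[0,1]$.
Integrating \eqref{eq.logder} along the segment gives the first two claims of (a), and integrating the regularity bound then gives the third.

For (b), apply (a) on $E_x(10\theta R)$.
Inside this ellipsoid, lengths agree with $|\cdot|_x$-lengths up to a factor $1+O(\theta)$.
A path from $y$ to $z$ that leaves it is longer than the segment from $y$ to $z$.
Likewise, a path from $x$ that leaves $E_x(2\theta R)$ has length greater than $\theta R$.
\end{proof}

\subsection{The residual metric is locally a piece of the orbit space}

Near a point $b$, the linear map $H_b^{1/2}$ nearly converts the residual Riemannian metric into the Euclidean one, but it does not respect $\Gamma$.
The next lemma replaces it by a map that is exactly equivariant.

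\begin{lemma}\label{lem.chart}
Suppose $g$ is $R$-regular and $b\in V$.
Put $B:=(I+K_b^{1/2})^{-1}$, and define $\Pi_b\colon V\to V$ by
\[
\Pi_b(y):=y-A_y^TB\big(g(y)-g(b)\big).
\]
Then $\Pi_b$ is $\Gamma$-equivariant.
If $\theta\leq c$ and $\sigma(x,b),\sigma(y,b)\leq\theta R$, then
\[
\rho\big(\Pi_b(x),\Pi_b(y)\big)=(1+O(\theta))\,\sigma(x,y).
\]
\end{lemma}

\begin{proof}
Equivariance follows from $A_{\gamma y}=A_yU^T$ and the invariance of $g$.
Write $A,H,K,\Pi$ for $A_b,H_b,K_b,\Pi_b$.
We first show that for $y\in E_b(\theta R)$,
\begin{equation}\label{eq.dpi}
|\partial_v\Pi(y)-H^{1/2}v|=O(\theta)|v|_b.
\end{equation}
Since $A^TBA=(I-H)(I+H^{1/2})^{-1}=I-H^{1/2}$, we have
\[
H^{1/2}v-\partial_v\Pi(y)=A^TB(A_y-A)v+(A_y-A)^TBA_yv+(\partial_vA_y)^TB\big(g(y)-g(b)\big).
\]
The first term is $O(\theta)|v|_b$ by Lemma~\ref{lem.slow}(a).
For the others, note that $B$ is a contraction commuting with $K$.
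So if a linear map $T$ satisfies $\|Tw\|_b\leq t|w|_b$ for all $w$, then $|T^TB\xi|\leq t|K^{1/2}\xi|$.
We may take $t=O(\theta)$ for $T=A_y-A$, and $t=O(|v|_b/R)$ for $T=\partial_vA_y$.
Furthermore,
\[
|K^{1/2}A_yv|\leq|AH^{1/2}v|+|(A_y-A)v|\leq2|v|_b,
\]
and integrating this from $b$ to $y$ gives $|K^{1/2}(g(y)-g(b))|\leq2\theta R$.
This proves \eqref{eq.dpi}.
Together with Lemma~\ref{lem.slow}(b), it implies
\begin{equation}\label{eq.upstairs}
|\Pi(x)-\Pi(y)|=(1+O(\theta))\,\ell(x,y)\qquad\forall\,x,y\in E_b(\theta R).
\end{equation}

Now suppose $\sigma(x,b),\sigma(y,b)\leq\theta R$, and choose representatives $x,y\in E_b(3\theta R)$.
We compare
\[
\sigma(x,y)=\inf_\gamma\ell(x,\gamma y)\qquad\text{with}\qquad
\rho(\Pi(x),\Pi(y))=\inf_\gamma|\Pi(x)-\Pi(\gamma y)|.
\]
In the first infimum, only those $\gamma$ with $\ell(b,\gamma y)=O(\theta R)$ matter.
The same holds for the second.
Indeed, $\Pi(b)=b$, so $\Pi(x)$ and $\Pi(y)$ lie within Euclidean distance $O(\theta R)$ of $b$.
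Since $\Pi(\gamma y)=\gamma\Pi(y)$, only those $\gamma$ with $|\gamma b-b|=O(\theta R)$ matter, and these satisfy
\[
\ell(b,\gamma y)\leq\ell(b,\gamma b)+\ell(\gamma b,\gamma y)\leq|b-\gamma b|+\ell(b,y)=O(\theta R).
\]
Both infima may therefore be taken over $\{\gamma:\gamma y\in E_b(C\theta R)\}$, where \eqref{eq.upstairs} applies with $C\theta$ in place of $\theta$.
\end{proof}

By Lemma~\ref{lem.chart} and Proposition~\ref{prop.facts}(a), the residual metric inherits the packing bound of $X$.
For $0<t\leq r\leq cR$,
\begin{equation}\label{eq.packing}
\text{a $t$-separated subset of a $\sigma$-ball of radius $r$ has at most $(Cr/t)^n$ points.}
\end{equation}

\subsection{Subsets of bounded aspect ratio}

We need a preliminary bound on $c_2(X;\Lambda)$ to choose our parameters.
The following is a version of the Gaussian embedding of tori due to Haviv and Regev~\cite{HR}.

\begin{lemma}\label{lem.aspect}
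For $\Lambda\geq2$, we have $c_2(X;\Lambda)\leq C\sqrt{d\log\Lambda}$.
\end{lemma}

\begin{proof}
Let $F\subseteq X$ have aspect ratio at most $\Lambda$.
Let $\mu_{x,t}$ be the law of the orbit of $x+tZ$, where $Z$ is a standard Gaussian vector.
For $x\in F$, regard $\sqrt{\mu_{x,t}}$ as a vector in $L^2$ of a common dominating measure.
Pushing measures forward does not increase Hellinger distance, so
\[
\|\sqrt{\mu_{x,t}}-\sqrt{\mu_{y,t}}\|^2\leq2-2e^{-\rho(x,y)^2/8t^2}\leq\frac{\rho(x,y)^2}{4t^2}.
\]
By Markov's inequality, $\mu_{x,t}$ gives mass at least $\frac34$ to the open ball of radius $2t\sqrt d$ about $x$.
So if $\rho(x,y)\geq4t\sqrt d$, then $\|\sqrt{\mu_{x,t}}-\sqrt{\mu_{y,t}}\|\geq\sqrt{3/4}-\sqrt{1/4}$.
Concatenate the maps $x\mapsto t\sqrt{\mu_{x,t}}$ over the $O(\log\Lambda)$ powers $t$ of $2$ for which $[4t\sqrt d,8t\sqrt d]$ contains a distance in $F$.
The result has upper Lipschitz bound $O(\sqrt{\log\Lambda})$ and lower Lipschitz bound at least $c/\sqrt d$.
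\end{proof}

\subsection{Adding a band of scales}\label{sec.band}

Fix $\eps\leq\frac1{100}$ and a large absolute constant $C_0$, and put
\begin{gather*}
m:=\lceil1/\eps\rceil,\qquad \eta:=(\eps/d)^{C_0},\qquad \zeta:=d^2\sqrt\eta,\qquad \Lambda:=\eta^{-m},\\
\alpha:=1/c_2(X;\Lambda),\qquad N:=\lceil C_0\,\eps^{-2}n\log\Lambda\rceil.
\end{gather*}
Lemma~\ref{lem.aspect} gives $\alpha^{-2}=O(C_0d\eps^{-1}\log(d/\eps))$.
Hence $\zeta/(\eps\alpha)^2\to0$ as $C_0\to\infty$, uniformly in $X$ and $\eps$.
None of the constants in this subsection depends on $C_0$, so we may assume that each error $O(\zeta)$ below is at most $(\eps\alpha)^2$.
This covers errors of size $O(d\eta)$ as well.

\begin{proposition}\label{prop.step}
If $g\colon V\to\RR^N$ is $R$-regular, then there is an $\eta^mR$-regular map $g'\colon V\to\RR^N$ such that $|g'-g|\leq2\eta^2R$ everywhere, and
\[
|g'(x)-g'(y)|\geq(1-7\eps)\,\alpha\,\rho(x,y)
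\qquad\text{whenever}\qquad
\eta^{m-2}R\leq\rho(x,y)\leq\eta^3R.
\]
\end{proposition}

To construct $g'-g$, we take a discontinuous map that is correct on the given band, suppress its tangential part, and smooth it at scale
\[
\delta:=\eta^{m-1}R.
\]
The tangential part is suppressed by the invariant matrix $P_x:=K_x^q$, where $q:=\lceil1/\eta\rceil$.
It satisfies
\begin{equation}\label{eq.P}
\|P_x\xi\|_x\leq|\xi|,\qquad
\tau_x(P_x\xi)\leq\sqrt\eta\,|\xi|,\qquad
\|(\partial_uP_x)\xi\|_x\leq\frac{2q}{R}|u|_x|\xi|.
\end{equation}
The first bound is clear.
The second follows from \eqref{eq.norms}, since $s^{2q-1}(1-s)\leq\frac1{2q}$ on $[0,1]$.
The third follows from the product rule and \eqref{eq.logder}.

\begin{lemma}\label{lem.coarse}
There is an invariant Borel map $\psi\colon V\to\RR^N$ with $|\psi|\leq2\eta^2R$ such that, whenever $\sigma(x,y)\leq10\eta^3R$,
\begin{align*}
|\psi(x)-\psi(y)|&\leq(1-2\eps)\,\sigma(x,y)+2\eta\delta,\\
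|P_x(\psi(x)-\psi(y))|&\geq(1-6\eps)\,\alpha\,\sigma(x,y)-3\eta\delta.
\end{align*}
\end{lemma}

We first deduce the proposition, and then prove the lemma.

\begin{proof}[Proof of Proposition~\ref{prop.step}]
Put $w(y):=P_y\psi(y)$.
Fix $x$, and let $y,z\in E_x(3\eta^3R)$.
Then $\sigma(y,z)\leq(1+O(\eta))|y-z|_x\leq10\eta^3R$, and
\[
w(y)-w(z)=P_x(\psi(y)-\psi(z))+(P_y-P_x)(\psi(y)-\psi(z))+(P_y-P_z)\psi(z).
\]
By \eqref{eq.P} and Lemmas~\ref{lem.slow} and~\ref{lem.coarse}, this gives
\begin{equation}\label{eq.wfreeze}
\|w(y)-w(z)-P_x(\psi(y)-\psi(z))\|_x=O(\eta)\big(|y-z|_x+\eta\delta\big).
\end{equation}
Consequently,
\begin{equation}\label{eq.w}
\begin{aligned}
\|w(y)-w(z)\|_x&\leq(1-2\eps+O(\eta))|y-z|_x+O(\eta\delta),\\
\tau_x(w(y)-w(z))&\leq O(\sqrt\eta)|y-z|_x+O(\eta\delta).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Smoothing.}
Define
\[
a(y,z):=\Big(1-\frac{|y-z|_z^2}{\delta^2}\Big)_+,\qquad
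\phi(y):=\frac{\int a(y,z)^3w(z)\,dz}{\int a(y,z)^3\,dz},\qquad
g':=g+\phi.
\]
The norm in $a$ is taken at $z$, so differentiating in $y$ does not differentiate $g$.
The map $\phi$ is invariant and $C^2$, and $|\phi|\leq2\eta^2R$.

Fix $x$, and let $y\in E_x(\delta)$.
Put $a_t(y,z):=(1-t|y-z|_x^2/\delta^2)_+$.
By Lemma~\ref{lem.slow}(a), the function $a(y,\cdot)$ is supported in $E_x(3\delta)$, and $a_{1+C\eta}\leq a\leq a_{1-C\eta}$.
Integrating in $z$, we have
\[
\int a_t^j=t^{-d/2}\int a_1^j,\qquad \int a_1^{j-1}=\Big(1+\frac d{2j}\Big)\int a_1^j\qquad(j\geq2).
\]
It follows that
\[
\int|a^3-a_1^3|=O(d\eta)\int a^3,\qquad \int a^2=O(d)\int a^3,\qquad \int a=O(d^2)\int a^3.
\]
Moreover, $\|w(z)-w(x)\|_x=O(\delta)$ on $E_x(3\delta)$ by \eqref{eq.w}.
Let $\bar\phi$ be defined like $\phi$, with $a_1$ in place of $a$.
Subtracting $w(x)$ from the integrands and using the quotient rule, we obtain for $y\in E_x(\delta)$ that
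\begin{equation}\label{eq.phi}
\begin{gathered}
\|\phi(y)-w(x)\|_x=O(\delta),\qquad
\|\phi(y)-\bar\phi(y)\|_x=O(d\eta\delta),\\
\|\partial_u\partial_v\phi(y)\|_x=O(d^2/\delta)\,|u|_x|v|_x.
\end{gathered}
\end{equation}
Take $|v|_x=1$ and $t=\sqrt\eta\,\delta$.
By \eqref{eq.phi}, the derivative $\partial_v\phi(x)$ differs from $(\bar\phi(x+tv)-\bar\phi(x))/t$ by $O(\zeta)$ in the norm $\|\cdot\|_x$.
Since $\bar\phi$ is an average of translates of $w$, it obeys \eqref{eq.w} on $E_x(\delta)$.
Thus, for all $x$ and $v$,
\begin{equation}\label{eq.dphi}
\|\partial_v\phi(x)\|_x\leq(1-2\eps+O(\zeta))|v|_x,\qquad
\tau_x(\partial_v\phi(x))=O(\zeta)|v|_x.
\end{equation}

\medskip\noindent\emph{Regularity.}
Primes indicate quantities associated with $g'$.
By \eqref{eq.dphi},
\[
|v|^2-|A'_xv|^2=|v|_x^2-2\langle A_xv,\partial_v\phi(x)\rangle-|\partial_v\phi(x)|^2\geq\eps|v|_x^2.
\]
So $A_x'$ has operator norm less than $1$, and $|v|'_x\geq\sqrt\eps\,|v|_x$.
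Also $\langle A_x'v,\xi\rangle\leq|v|_x(\tau_x(\xi)+|\xi|)$, and so \eqref{eq.norms} gives $\|\xi\|_x'\leq2\eps^{-1/2}\|\xi\|_x$.
Combining these comparisons with \eqref{eq.phi} and the regularity of $g$ yields
\[
\|(\partial_uA_x')v\|_x'\leq C\eps^{-3/2}\Big(\frac1R+\frac{d^2}\delta\Big)|u|_x'|v|_x'\leq\frac{|u|_x'|v|_x'}{\eta\delta}.
\]
Since $\eta\delta=\eta^mR$, this is the required regularity.

\medskip\noindent\emph{Lower bound.}
Write $\rho=\rho(x,y)$ and $\sigma=\sigma(x,y)$, and suppose $\delta/\eta\leq\rho\leq\eta^3R$.
Recall that $\sigma\leq\rho$.
Choose $y$ in its orbit so that $\ell(x,y)\leq(1+\eta)\sigma$, and put $v:=y-x$.
Lemma~\ref{lem.slow} gives $y\in E_x(3\eta^3R)$, along with
\[
|v|_x=(1+O(\eta))\sigma,\qquad |g(y)-g(x)-A_xv|=O(\eta\rho).
\]
As $g$ is invariant and $1$-Lipschitz, we have $|g(y)-g(x)|\leq\rho$, and so $|A_xv|=O(\rho)$.
On the other hand, $|v|\geq\rho$, and so
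\[
|A_xv|^2=|v|^2-|v|_x^2\geq\rho^2-\sigma^2-O(\eta\rho^2).
\]
Put $\xi:=\phi(y)-\phi(x)$.
By \eqref{eq.phi}, \eqref{eq.wfreeze} and Lemma~\ref{lem.coarse},
\[
|\xi|\geq(1-6\eps)\alpha\sigma-O(\eta\rho).
\]
For $z$ on the segment from $x$ to $y$, we have $|\partial_v\phi(z)|=O(\rho)$ by \eqref{eq.dphi}, and
\[
|\langle A_xv,\partial_v\phi(z)\rangle|\leq|v|_z\,\tau_z(\partial_v\phi(z))+|(A_x-A_z)v|\,|\partial_v\phi(z)|=O(\zeta\rho^2).
\]
Integrating gives $|\xi|=O(\rho)$ and $\langle A_xv,\xi\rangle=O(\zeta\r^2)$.
Altogether,
\begin{align*}
|g'(y)-g'(x)|^2&\geq\rho^2-\sigma^2+(1-6\eps)^2\alpha^2\sigma^2-O(\zeta\rho^2)\\
&\geq\big((1-6\eps)^2\alpha^2-O(\zeta)\big)\rho^2
\geq(1-7\eps)^2\alpha^2\rho^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.coarse}]
Put $r:=\eta R$ and $s:=\eta^2R$.
In the metric space $(X,\sigma)$, take a maximal $\eta\delta$-separated set $S$ and a maximal $r$-separated set $\mathcal B$.
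Both are countable.
Call $(x,y)\in S\times S$ a \emph{close pair} if $\sigma(x,y)\leq11\eta^3R$; this includes $x=y$.

\medskip\noindent\emph{Local maps.}
For $b\in\mathcal B$, let $S_b:=\{x\in S:\sigma(x,b)<3r\}$.
By Lemma~\ref{lem.chart}, $\Pi_b(S_b)$ is a finite subset of $(X,\rho)$ with aspect ratio at most $12r/(\eta\delta)\leq\Lambda$.
The definition of $\alpha$ therefore provides $f_b\colon S_b\to\ell^2$ with
\[
(\alpha-O(\eta))\,\sigma(x,y)\leq|f_b(x)-f_b(y)|\leq\sigma(x,y).
\]
Compose $f_b$ with the map of Proposition~\ref{prop.facts}(b).
Then $|f_b|=s$ on $S_b$, and the displayed bounds remain valid for close pairs.

\medskip\noindent\emph{Gluing.}
Put $u_b(x):=(2-\sigma(x,b)/r)_+$ and $u(x):=(u_b(x))_{b\in\mathcal B}$.
By \eqref{eq.packing}, at most $C^n$ entries of $u(x)$ are nonzero.
Thus $u$ is $O(1/r)$-Lipschitz from $(X,\sigma)$ into $\ell^{2n}(\mathcal B)$, and $\|u(x)\|_{2n}\geq1$ by the maximality of $\mathcal B$.
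By H\"older's inequality, taking entrywise $n$th powers is an $O(n)$-Lipschitz map from the unit sphere of $\ell^{2n}$ to that of $\ell^2$.
So the functions $\chi_b:=(u_b/\|u\|_{2n})^n$ satisfy
\[
\sum_b\chi_b(x)^2=1,\qquad
\Big(\sum_b(\chi_b(x)-\chi_b(y))^2\Big)^{1/2}=O(n/r)\,\sigma(x,y).
\]
On $S$, define $\Psi:=(\chi_bf_b)_{b\in\mathcal B}$, where $\chi_bf_b$ is zero outside $S_b$.
Then $|\Psi|=s$.
If $(x,y)$ is a close pair and $\chi_b$ is nonzero at $x$ or $y$, then $x,y\in S_b$, and the $b$th component of $\Psi(x)-\Psi(y)$ is
\[
\chi_b(x)(f_b(x)-f_b(y))+(\chi_b(x)-\chi_b(y))f_b(y).
\]
Since $s/r=\eta$, every close pair satisfies
\begin{equation}\label{eq.Psi}
(\alpha-O(n\eta))\,\sigma(x,y)\leq|\Psi(x)-\Psi(y)|\leq(1+O(n\eta))\,\sigma(x,y).
\end{equation}

\medskip\noindent\emph{Random projection.}
For $b\in\mathcal B$, let $G_b$ be a random linear map from the span of $f_b(S_b)$ to $\RR^N$.
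We take all matrix entries, in orthonormal bases, to be independent centered Gaussians of variance $1/N$.
Put $\psi_0:=\sum_b\chi_bG_bf_b$.
Then $\psi_0(x)$ and $\psi_0(x)-\psi_0(y)$ are centered Gaussian vectors with covariances $s^2I/N$ and $|\Psi(x)-\Psi(y)|^2I/N$.
For each close pair, consider the conditions
\begin{equation}\label{eq.good}
\begin{gathered}
|\psi_0(x)|,\,|\psi_0(y)|\leq2s,\qquad
|\psi_0(x)-\psi_0(y)|\leq(1+\eps)|\Psi(x)-\Psi(y)|,\\
|P_x(\psi_0(x)-\psi_0(y))|\geq(1-\eps)|\Psi(x)-\Psi(y)|.
\end{gathered}
\end{equation}
The image of $g$ is a Lipschitz image of $X$, so it has Hausdorff dimension at most $n$.
Hence $A_x$ has rank at most $n$.
The symmetric matrix $P_x$ is the identity on $\ker A_x^T$, which has dimension at least $N-n\geq(1-\eps/2)N$.
By Proposition~\ref{prop.facts}(c), the conditions \eqref{eq.good} fail with probability at most $Ce^{-c\eps^2N}$.

This failure event depends only on the $G_b$ with $\sigma(x,b)<3r$.
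By \eqref{eq.packing}, it shares a variable with at most $(Cr/(\eta\delta))^{2n}\leq\Lambda^{2n}$ such events.
Our choice of $N$ allows us to apply the local lemma, Proposition~\ref{prop.facts}(d).
So \eqref{eq.good} can be satisfied for any finite family of close pairs.
These are closed conditions on a map from $S$ to the ball of radius $2s$ in $\RR^N$, and the space of such maps is compact in the product topology.
Thus a single map $\psi_0$ satisfies all of them.

Finally, enumerate $S$, let $\hat x$ be its first member with $\sigma(x,\hat x)\leq\eta\delta$, and put $\psi(x):=(1-3\eps)\psi_0(\hat x)$.
If $\sigma(x,y)\leq10\eta^3R$, then $(\hat x,\hat y)$ is a close pair and $|\sigma(\hat x,\hat y)-\sigma(x,y)|\leq2\eta\delta$.
Also, $\|P_x-P_{\hat x}\|_{\rm op}=O(\eta)$ by \eqref{eq.P} and Lemma~\ref{lem.slow}.
The two claimed bounds now follow from \eqref{eq.Psi} and \eqref{eq.good}.
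\end{proof}

\section{Applications}

\subsection{Embedding at all scales}\label{sec.main}

Iterating Proposition~\ref{prop.step} leaves gaps between consecutive bands.
We cover the gaps by shifting the bands.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
It suffices to treat $\eps\leq\frac1{100}$ and obtain distortion at most $(1-13\eps)^{-1}\alpha^{-1}$, since we may then replace $\eps$ by $\eps/50$.
We use the parameters of Section~\ref{sec.band}.

Fix $j\in\{0,\ldots,m-1\}$, and put $R_i:=\eta^{mi+j}$ for $i\in\mathbb Z$.
Given $i_0\in\mathbb Z$, the zero map $g_{i_0}$ is $R_{i_0}$-regular.
Proposition~\ref{prop.step} produces $R_i$-regular maps $g_i$ for all $i\geq i_0$.
They converge uniformly to an invariant $1$-Lipschitz map $g$, with $|g-g_{i+1}|\leq4\eta^2R_{i+1}$.
Suppose $i\geq i_0$ and
\begin{equation}\label{eq.band}
\eta^{m-2}R_i\leq\rho(x,y)\leq\eta^3R_i.
\end{equation}
Then $R_{i+1}\leq\eta^2\rho(x,y)$, and so
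\begin{equation}\label{eq.lower}
|g(x)-g(y)|\geq\big((1-7\eps)\alpha-8\eta^4\big)\rho(x,y)\geq(1-8\eps)\,\alpha\,\rho(x,y).
\end{equation}
Subtract $g(0)$, and let $i_0\to-\infty$.
By the Arzel\`a--Ascoli theorem, a subsequence converges to an invariant $1$-Lipschitz map $g^{(j)}$ that satisfies \eqref{eq.lower} whenever \eqref{eq.band} holds for some $i\in\mathbb Z$.

Put $f:=m^{-1/2}(g^{(0)},\ldots,g^{(m-1)})$.
This map is $1$-Lipschitz on $X$, and it has $mN=O(\eps^{-4}n\log(d/\eps))$ coordinates.
Condition \eqref{eq.band} says that the integer $mi+j$ lies in a closed interval of length $m-5$ determined by $\rho(x,y)$.
So for each pair of distinct orbits, it holds for at least $m-5$ values of $j$.
The lower Lipschitz bound of $f$ is therefore at least
\[
\sqrt{1-5/m}\,(1-8\eps)\,\alpha\geq(1-13\eps)\,\alpha.\qedhere
\]
\end{proof}

\subsection{Estimating the Euclidean distortion}\label{sec.estimate}

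Let $D_k(X)$ denote the supremum of $c_2(F)$ over subsets $F\subseteq X$ with at most $k$ points.
It is known that $D_k(X)\to c_2(X)$; see~\cite[Proposition~31]{CIM}.
Theorem~\ref{thm.main} supplies a rate that is uniform over all groups.

\begin{corollary}\label{cor.finite}
If $\eps\in(0,\frac12]$ and $k\geq(d/\eps)^{Cn/\eps}$, then $D_k(X)\leq c_2(X)\leq(1+\eps)D_k(X)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop.facts}(a), a subset of aspect ratio at most $\Lambda$ has at most $(C\Lambda)^n$ points.
Now apply Theorem~\ref{thm.main}.
\end{proof}

\begin{corollary}
There is an algorithm that takes a rational $\eps>0$ and polynomial equations with rational coefficients defining a subgroup $G\leq\Orth(d)$, and computes $c_2(\RR^d/G)$ to within a factor $1+\eps$.
\end{corollary}

\begin{proof}
The metric $\rho$ is semialgebraic, and a $k$-point space attains its Euclidean distortion in $\RR^k$.
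For rational $t$, the assertion $D_k(X)\leq t$ is thus a first-order sentence over the real field, and so it is decidable by Tarski's theorem~\cite{Tarski}.
Choose $k$ from Corollary~\ref{cor.finite} with $\eps/3$ in place of $\eps$ and $d$ in place of $n$, and search over $t$.
\end{proof}

Taking $\eps=\frac12$ in Theorem~\ref{thm.main} and applying Lemma~\ref{lem.aspect} gives a worst-case bound.

\begin{corollary}
Every orbit space $\RR^d/\Gamma$ embeds with distortion $O(\sqrt{d\log2d})$ in a Euclidean space of dimension $O(n\log2d)$.
\end{corollary}

Some flat tori require distortion $c\sqrt d$~\cite{KN}, so both quantities are within logarithmic factors of the best possible.

\subsection{The cost of exact optimality}\label{sec.exact}

For $k\geq2$, the space $\RR^{r\times k}/\Orth(r)$ has Euclidean distortion $\sqrt2$, attained by the map $Z\mapsto\sqrt{Z^TZ}$ into the symmetric matrices~\cite[Section~3.2]{BDMQV}.
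Theorem~\ref{thm.main} gives distortion $(1+\eps)\sqrt2$ with $O(\eps^{-4}rk\log(rk/\eps))$ coordinates.
At $\eps=0$, not a single coordinate can be saved.

\begin{theorem}
Let $r\geq1$ and $k\geq2$.
If $f\colon\RR^{r\times k}/\Orth(r)\to\RR^M$ has distortion $\sqrt2$, then $M\geq\binom{k+1}2$.
\end{theorem}

\begin{proof}
Matrices supported on the first row form an isometric copy of $\RR^k/\{\pm1\}$, so we may assume $r=1$.
Normalize $f$ so that $\rho(x,y)\leq|f(x)-f(y)|\leq\sqrt2\,\rho(x,y)$.

Fix $t>0$ and orthonormal $x,y$, and expand
\[
h(\theta):=f(t(x\cos\theta+y\sin\theta))=\sum_{j\in\mathbb Z}a_je^{2ij\theta}.
\]
We have $|h(\theta+\frac\pi2)-h(\theta)|^2\geq2t^2$ and $|h'|^2\leq2t^2$.
Averaging over $\theta$ gives
\[
2t^2\leq\sum_{j\text{ odd}}4|a_j|^2\leq\sum_j4j^2|a_j|^2\leq2t^2.
\]
Hence $a_j=0$ for $|j|\geq2$, and $|f(tx)-f(ty)|^2=2t^2$.
The function $z\mapsto|z|^2f(tz/|z|)$ is therefore quadratic on every plane through the origin.
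It is continuous and satisfies the parallelogram identity, so it is quadratic on $\RR^k$.
For unit vectors $x$, we may thus write
\[
f(tx)=p(t)+L_tQ_x,\qquad Q_x:=xx^T-I/k,
\]
where $L_t$ is linear on the space $\mathcal S_0$ of traceless symmetric matrices.

The quadratic form $Q\mapsto|L_tQ|^2-t^2\|Q\|_F^2$ vanishes on $Q_x-Q_y$ for all orthonormal $x,y$.
Given an orthonormal basis $e_1,\ldots,e_k$, it therefore vanishes on the matrices $Q_{e_i}-Q_{e_k}$ and on their differences, and hence on their span.
By the spectral theorem, it vanishes on $\mathcal S_0$.
So $L_t/t$ is an isometric embedding, and $M\geq\dim\mathcal S_0=\binom{k+1}2-1$.

Suppose equality holds, so that each $L_t$ is onto.
Both $p(t)$ and $L_t$ are Lipschitz in $t$, being spherical moments of $f(t\,\cdot)$.
Let $t$ be a point where both are differentiable.
For orthonormal $x,y$, the function $s\mapsto|f(sx)-f(ty)|^2-s^2-t^2$ is nonnegative and vanishes at $s=t$.
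Its derivative vanishes there, which gives
\[
\langle p'(t)+L_t'Q_x,\,L_t(Q_x-Q_y)\rangle=t.
\]
The average of $Q_y$ over unit vectors $y\perp x$ is $-Q_x/(k-1)$.
Averaging thus yields
\[
\langle p'(t)+L_t'Q_x,\,L_tQ_x\rangle=t\,(1-1/k).
\]
Differentiating $|L_tQ_x|^2=t^2(1-1/k)$ shows that $\langle L_t'Q_x,L_tQ_x\rangle$ has this same value.
So $p'(t)$ is orthogonal to every $L_tQ_x$, and these vectors span $\RR^M$.
It follows that $p$ is constant, and letting $t\to0$ gives $p=f(0)$.
But then $|f(x)-f(0)|^2=1-1/k<1$ for unit $x$, contrary to the lower Lipschitz bound.
\end{proof}

\section{Discussion}

\subsection{Why orbit spaces admit dimension reduction}

In a general doubling space, each band of scales can demand a new share of the Lipschitz constant in a direction that has already been used.
Lemma~\ref{lem.chart} prevents this in an orbit space.
After we subtract any regular invariant map, the geometry that remains is locally no harder to embed than $X$.
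We never need to classify the groups, their orbits, or their singular strata.

Dimension is controlled by a separate mechanism.
At a given point, the next correction must avoid only the range of the current derivative.
That range has dimension at most $n$, regardless of how many bands came before.

\subsection{Open problems}

The exact conjecture of~\cite{BDMQV} remains open.
By the Arzel\`a--Ascoli theorem, it holds for $X$ if and only if the least dimension admitting distortion $(1+\eps)c_2(X)$ stays bounded as $\eps\to0$.
Our upper bound on this dimension is $O(\eps^{-4}\log(1/\eps))$ for fixed $d$.

Can the factor $\log d$ be removed from Theorem~\ref{thm.main}?
Does the theorem extend to all finite-dimensional Alexandrov spaces of nonnegative curvature?
Finally, our construction uses optimal embeddings of exponentially large finite sets, and we make no claim that it can be evaluated quickly.
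For which groups is a nearly optimal embedding also efficiently computable?

\appendix
\section{Standard results}\label{app}

\begin{proposition}\label{prop.facts}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item If $0<t\leq r$, then a $t$-separated subset of a ball of radius $r$ in $(X,\rho)$ has at most $(5r/t)^n$ points.
\item For each $s>0$, there is a map $T\colon\ell^2\to\ell^2$ with $|T(u)|=s$ and
\[
|T(u)-T(v)|^2=2s^2\big(1-e^{-|u-v|^2/2s^2}\big).
\]
\item If $Z$ is a standard Gaussian vector in $\RR^N$ and $0<\eps\leq1$, then $\big||Z|-\sqrt N\big|\leq\eps\sqrt N$ with probability at least $1-2e^{-c\eps^2N}$.
\item Consider finitely many events, each of probability at most $p$ and each determined by some members of a family of independent random variables.
If each event shares a variable with at most $\Delta$ others and $ep(\Delta+1)\leq1$, then with positive probability none of them occurs.
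\end{enumerate}
\end{proposition}

Part (a) follows from the Bishop--Gromov inequality, since $X$ is an $n$-dimensional Alexandrov space of nonnegative curvature~\cite{BGP}.
With $d$ in place of $n$, it is the usual volume bound in $\RR^d$.
Part (b) is due to Schoenberg~\cite{Sch}, part (c) is Gaussian concentration, and part (d) is the Lov\'asz local lemma~\cite[Chapter~5]{AS}.

\begin{thebibliography}{99}

\bibitem{ABN} I.~Abraham, Y.~Bartal, O.~Neiman, Embedding metric spaces in their intrinsic dimension, SODA 2008.

\bibitem{ART} I.~Agarwal, O.~Regev, Y.~Tang, Nearly optimal embeddings of flat tori, arXiv:2005.00098.

\bibitem{AS} N.~Alon, J.~H.~Spencer, The probabilistic method, 4th ed., Wiley, 2016.

\bibitem{BRS} Y.~Bartal, B.~Recht, L.~J.~Schulman, Dimensionality reduction: beyond the Johnson--Lindenstrauss bound, SODA 2011.

\bibitem{BDMQV} B.~Blum-Smith, H.~Derksen, D.~G.~Mixon, Y.~Qaddura, B.~Vose, Estimating the Euclidean distortion of an orbit space, arXiv:2506.04425.

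\bibitem{BGP} Yu.~Burago, M.~Gromov, G.~Perelman, A.~D.~Alexandrov spaces with curvature bounded below, Russian Math.\ Surveys 47 (1992) 1--58.

\bibitem{CIM} J.~Cahill, J.~W.~Iverson, D.~G.~Mixon, Towards a bilipschitz invariant theory, Appl.\ Comput.\ Harmon.\ Anal.\ 72 (2024) 101669.

\bibitem{CIMW} J.~Cahill, J.~W.~Iverson, D.~G.~Mixon, N.~Willey, Approximation theorems in bilipschitz invariant theory, arXiv:2603.23643.

\bibitem{EB} S.~Eriksson-Bique, Quantitative bi-Lipschitz embeddings of bounded-curvature manifolds and orbifolds, Geom.\ Topol.\ 22 (2018) 1961--2026.

\bibitem{GK} L.-A.~Gottlieb, R.~Krauthgamer, A nonlinear approach to dimension reduction, Discrete Comput.\ Geom.\ 54 (2015) 291--315.

\bibitem{HR} I.~Haviv, O.~Regev, The Euclidean distortion of flat tori, APPROX 2010, 232--245.

\bibitem{HLVZ} A.~Heimendahl, M.~L\"ucke, F.~Vallentin, M.~C.~Zimmermann, A semidefinite program for least distortion embeddings of flat tori into Hilbert spaces, arXiv:2210.11952.

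\bibitem{Hor} L.~H\"ormander, The analysis of linear partial differential operators I, Springer, 1983.

\bibitem{JL} W.~B.~Johnson, J.~Lindenstrauss, Extensions of Lipschitz mappings into a Hilbert space, Contemp.\ Math.\ 26 (1984) 189--206.

\bibitem{KN} S.~Khot, A.~Naor, Nonembeddability theorems via Fourier analysis, Math.\ Ann.\ 334 (2006) 821--852.

\bibitem{LP} U.~Lang, C.~Plaut, Bilipschitz embeddings of metric spaces into space forms, Geom.\ Dedicata 87 (2001) 285--307.

\bibitem{MQ} D.~G.~Mixon, Y.~Qaddura, Injectivity, stability, and positive definiteness of max filtering, Constr.\ Approx.\ (2025).

\bibitem{NN} A.~Naor, O.~Neiman, Assouad's theorem with dimension independent of the snowflaking, Rev.\ Mat.\ Iberoam.\ 28 (2012) 1123--1142.

\bibitem{Nash} J.~Nash, $C^1$ isometric imbeddings, Ann.\ of Math.\ 60 (1954) 383--396.

\bibitem{OpenAI} OpenAI, A doubling Hilbert subset with no finite-dimensional bi-Lipschitz embedding, preprint (2026), \url{github.com/openai/math}.

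\bibitem{Sch} I.~J.~Schoenberg, Metric spaces and positive definite functions, Trans.\ Amer.\ Math.\ Soc.\ 44 (1938) 522--536.

\bibitem{Tao} T.~Tao, Embedding the Heisenberg group into a bounded-dimensional Euclidean space with optimal distortion, Rev.\ Mat.\ Iberoam.\ 37 (2021) 1--44.

\bibitem{Tarski} A.~Tarski, A decision method for elementary algebra and geometry, 2nd ed., University of California Press, 1951.

\bibitem{Zol} V.~Zolotov, Bi-Lipschitz embeddings of SRA-free spaces into Euclidean spaces, arXiv:1906.02477.

\end{thebibliography}
\end{document}
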